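\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{pict2e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{dquestion}{Dmitriev's Question}

\def\calH{\mathcal{H}}
\newcommand\eqm[1]{\overset{#1}{=}}

\begin{document}
\title{Integer Chromatic Roots, Long Holes, and Equal Power Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hole in a graph is an induced cycle of length at least 4. If a graph has no holes, then all roots of its chromatic polynomial are integers. In 1980 Dmitriev asked whether, for every $p\ge4$, some graph with only integer chromatic roots has a hole of length $p$. The known examples come from ideal solutions of the Prouhet--Tarry--Escott problem, which are available only for $p\le 11$ and $p=13$. We answer the question affirmatively for all $p$, with a graph whose holes have lengths $p$ and $p+1$ and no others. The proof combines a family of graphs whose chromatic polynomials depend linearly on many parameters with an approximation argument based on Prouhet's partition. We also prove that every graph is an induced subgraph of a graph with only integer chromatic roots, and that if the shortest holes of such a graph have length $p$, then their number is divisible by $(p-2)!$.
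\end{abstract}
\maketitle

\section{Introduction}

Subdividing one edge of the complete graph $K_6$ produces the graph in Figure~\ref{fig}, whose chromatic polynomial is
\[
q(q-1)(q-2)(q-3)^3(q-4).
\]
Every root is an integer, although the graph has four induced cycles of length 4. Behind the factorization lies a coincidence between the triples $(1,1,4)$ and $(0,3,3)$: they have the same sum and the same sum of squares.

\begin{figure}[ht]
\centering
\begin{picture}(160,100)(0,-5)
\Line(60,90)(100,90)\Line(60,55)(100,55)\Line(60,55)(60,90)
\Line(100,55)(100,90)\Line(60,55)(100,90)\Line(60,90)(100,55)
\Line(0,30)(60,90)\Line(0,30)(100,90)\Line(0,30)(60,55)\Line(0,30)(100,55)
\Line(160,30)(60,90)\Line(160,30)(100,90)\Line(160,30)(60,55)\Line(160,30)(100,55)
\Line(0,30)(80,0)\Line(160,30)(80,0)
\put(60,90){\circle*{5}}\put(100,90){\circle*{5}}\put(60,55){\circle*{5}}
\put(100,55){\circle*{5}}\put(0,30){\circle*{5}}\put(160,30){\circle*{5}}
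\put(80,0){\circle*{5}}
\end{picture}
\caption{A ring of cliques of sizes $1,1,4,1$, with chromatic roots $0,1,2,3,3,3,4$.}\label{fig}
\end{figure}

Chordal graphs, those with no induced cycle longer than a triangle, always have integer chromatic roots. Read found the example above to refute the conjectured converse (see \cite{cameron}). The graphs with integer chromatic roots have never been characterized \cite{cameron,kung}, and a basic test of how far they can be from chordal is the following question \cite{dmitriev}, as reported in \cite{dtkh,hernandez}.

\begin{dquestion}
Is there, for every $p\ge4$, a graph that has an induced cycle of length $p$ and whose chromatic polynomial has only integer roots?
\end{dquestion}

This has been studied by Dong and Koh \cite{dongkoh}, by Dong, Teo, Koh, and Hendy \cite{dtkh}, and by Hern\'andez and Luca \cite{hernandez}. The approach through rings of cliques needs, for each $p$, an ideal solution of the Prouhet--Tarry--Escott problem of size $p-1$. Ideal solutions are known in only finitely many sizes.

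We answer the question for every $p$ without using ideal solutions. There are two ingredients. The first is a family of graphs, the ``staircase rings,'' whose chromatic polynomials depend linearly on a long list of parameters. The second is a use of Prouhet's signs to move an ideal solution in \emph{real} numbers, which is easy to find, to a nearby rational solution that is no longer ideal. The linear parameters absorb the extra terms.

We fix terminology in \S2 and state the results in \S3. Standard facts are gathered in \S4. In \S5 we show that equal power sums cannot be avoided and derive a divisibility obstruction. The constructions are in \S6, and \S7 lists what remains open.

\section{Notation and Definitions}

Graphs are finite and simple. The \textit{chromatic polynomial} $P(G,q)$ counts the proper colorings of $G$ with $q$ colors. It is monic, has integer coefficients, and has no negative roots. We call $G$ an \textit{integral-root graph} if all roots of $P(G,q)$ are integers.

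A \textit{hole} is an induced cycle of length at least 4, and $\calH(G)$ is the set of lengths of holes of $G$. Thus $G$ is \textit{chordal} when $\calH(G)=\varnothing$. To \textit{join} two disjoint vertex sets is to add all edges between them. An \textit{elimination order} is an ordering of the vertices in which the earlier neighbors of each vertex $z$ form a clique. We write $\delta(z)$ for the size of that clique.

For lists $X=(x_1,\dots,x_s)$ and $Y=(y_1,\dots,y_s)$ of real numbers, $X\eqm{k}Y$ means that $\sum x_i^j=\sum y_i^j$ for $1\le j\le k-1$. The Prouhet--Tarry--Escott problem asks for integer lists with $X\eqm{k}Y$ that are not rearrangements of each other. A solution is \textit{ideal} if its \textit{size} $s$ equals $k$. \textit{Prouhet's signs} are $\varepsilon_i=(-1)^{b(i)}$, where $b(i)$ is the sum of the binary digits of $i$.

Our main examples come from the following family.

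\begin{defn}\label{ring}
Let $k\ge3$ and $L\ge1$. Take positive integers $a_1,\dots,a_{k-2}$, positive integers $d_1>\dots>d_L$, and positive integers $m_t\le n_t$ for $1\le t\le L$. The \textit{staircase ring} with these parameters consists of disjoint cliques
\[
Q_0=\{v\},\quad Q_1,\ \dots,\ Q_{k-1},\quad B=B_1\cup\dots\cup B_L,
\]
where $|Q_i|=a_i$ for $1\le i\le k-2$, $|Q_{k-1}|=d_1$, and $|B_t|=n_t$, together with these edges:
\begin{enumerate}
\item $Q_{i-1}$ is joined to $Q_i$ for $1\le i\le k-1$;
\item $B_t$ is joined to the first $d_t$ vertices of $Q_{k-1}$, in a fixed ordering of that clique;
\item $v$ is joined to a set $B^+\subseteq B$ that has $m_t$ vertices in $B_t$.
\end{enumerate}
\end{defn}

When $L=1$ and $m_1=n_1$ this is an ordinary \textit{ring of cliques}, with one clique of size 1.

\section{New Results}

Consider a ring of cliques of sizes $1,a_1,\dots,a_k$. All of its holes have length $k+1$. By a formula of Read \cite{read} (see also \cite{cameron}), it is an integral-root graph exactly when
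\[
\prod_{i=1}^k(a_i-q)-\prod_{i=1}^k a_i
\]
has only integer roots. This says that the $a_i$ and those roots form an ideal solution of size $k$, the connection exploited in \cite{hernandez}. Ideal solutions are known only for $k\le10$ and $k=12$ \cite{mossinghoff}. Table~\ref{known} shows the resulting values of $p=k+1$; to our knowledge no others had been settled.

\begin{table}[ht]
\begin{tabular}{|l|l|}\hline
$p$ & Source of examples\\ \hline
4 & Read\\ \hline
5 & Dong and Koh \cite{dongkoh}\\ \hline
6, 7 & Dong, Teo, Koh, and Hendy \cite{dtkh}\\ \hline
8, 9, 10, 11, 13 & ideal solutions, as in Hern\'andez and Luca \cite{hernandez}\\ \hline
all $p\ge4$ & Theorem \ref{main}\\ \hline
\end{tabular}
\vspace*{0.1in}
\caption{Integral-root graphs with a hole of length $p$.}\label{known}
\end{table}

\begin{thm}\label{main}
For every $p\ge4$ there is an integral-root graph $G$ with $\calH(G)=\{p,p+1\}$. Moreover, $G$ has a vertex whose deletion leaves a chordal graph.
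\end{thm}

This is more than Dmitriev asked for, since there are no short holes: every induced subgraph of $G$ with fewer than $p$ vertices is chordal. If we give up control of the other holes, the cycle in his question can be replaced by any graph at all.

\begin{thm}\label{universal}
Every graph is an induced subgraph of an integral-root graph.
\end{thm}

So no induced subgraph is forbidden by integrality of the chromatic roots. A recent preprint \cite{roots} determines which complex numbers occur as chromatic roots. That is a question about one root at a time, whereas Theorems \ref{main} and \ref{universal} require control of all the roots of a single polynomial.

Integrality does restrict the \emph{number} of holes.

\begin{thm}\label{divis}
Let $p\ge4$, and let $G$ be an integral-root graph with no hole shorter than $p$. Then the number of holes of length $p$ in $G$ is divisible by $(p-2)!$.
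\end{thm}

\section{Basic Theorems}

The facts in this section are known. We include short proofs, except for the characterization of chordal graphs.

\begin{thm}\label{basic}\leavevmode

\noindent{\bf Elimination.} A graph is chordal if and only if it has an elimination order, and then $P(G,q)=\prod_z(q-\delta(z))$.

\smallskip\noindent{\bf Newton.} Lists of length $s\ge k$ satisfy $X\eqm{k}Y$ if and only if $\prod(x_i-q)-\prod(y_i-q)$ has degree at most $s-k$.

\smallskip\noindent{\bf Chebyshev.} For $1\le i\le k$ put
\[
\bar x_i=1-\cos\frac{(2i-1)\pi}{2k},\qquad \bar y_i=1-\cos\frac{2(i-1)\pi}{k}.
\]
Then $0<\bar x_i<2$, $\bar y_1=0$, and $\prod(\bar x_i-q)-\prod(\bar y_i-q)=\prod\bar x_i$.

\smallskip\noindent{\bf Prouhet.} For $j\ge0$, the sum $\sum_{0\le i<2^j}\varepsilon_i\,i^l$ is $0$ for $0\le l<j$ and is nonzero for $l=j$.

\smallskip\noindent{\bf Locality.} For each $j\ge0$ there is a graph invariant $\sigma_j$ such that, for every graph $G$, the $j$th power sum of the roots of $P(G,q)$ equals $\sum\sigma_j(G[S])$, summed over the nonempty vertex sets $S$ with $|S|\le j+1$.
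\end{thm}

\begin{proof}
\textit{Elimination.} The characterization is in \cite{fulkerson}. If the vertices are colored in an elimination order, then $z$ always has $q-\delta(z)$ available colors.

\noindent\textit{Newton.} By Newton's identities, the first $k-1$ power sums agree if and only if the first $k-1$ elementary symmetric functions do.

\noindent\textit{Chebyshev.} Let $T_k$ be the Chebyshev polynomial, defined by $T_k(\cos\theta)=\cos k\theta$. The $\bar x_i$ are the zeros of $T_k(1-q)$, and the $\bar y_i$ are the zeros of $T_k(1-q)-1$, with multiplicity. Since $T_k(1)=1$, these two polynomials are $\prod(\bar x_i-q)/\prod \bar x_i$ and $\prod(\bar y_i-q)/\prod\bar x_i$.

\noindent\textit{Prouhet.} Substitute $x=e^t$ in the Thue--Morse polynomial
\[
\sum_{0\le i<2^j}\varepsilon_ix^i=(1-x)(1-x^2)\cdots(1-x^{2^{j-1}})
\]
and expand at $t=0$, where the right side has a zero of order exactly $j$. For this polynomial and its moments see \cite[\S\S4, 7]{bgpw}.

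\noindent\textit{Locality.} This is the usual logarithmic expansion of the chromatic polynomial (compare \cite{biggs}). The case $j=0$ is trivial. For a vertex set $C$, let $\mu(C)=\sum(-1)^{|F|}$, summed over the edge sets $F$ of connected spanning subgraphs of $G[C]$. Introduce a variable $\xi_C$ for each $C$ with $|C|\ge2$, and let $Z$ be the sum of $\prod_{C\in\mathcal C}\xi_C$ over all families $\mathcal C$ of pairwise disjoint such sets. By inclusion--exclusion on the edges, the substitution $\xi_C=\mu(C)q^{1-|C|}$ turns $Z$ into $q^{-|V(G)|}P(G,q)$. The coefficient of $q^{-j}$ in the logarithm of the latter is $-1/j$ times the $j$th power sum of the roots.

The coefficient of $\xi_{C_1}\cdots\xi_{C_l}$ in $\log Z$ is unchanged when all other variables are set to 0, so it depends only on $C_1,\dots,C_l$. It vanishes if these sets fall into two nonempty groups with disjoint unions, because $Z$ then factors. Otherwise their union $S$ has $|S|\le1+\sum(|C_i|-1)$. So only terms with $|S|\le j+1$ contribute to $q^{-j}$, and we collect them according to $S$.
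\end{proof}

\section{Nonexistence of Integral-Root Graphs}

Theorem \ref{divis} is a consequence of the following congruence.

\begin{thm}\label{congr}
Let $p\ge4$. Let $G$ be an integral-root graph with chromatic roots $r_1,\dots,r_n$, with no hole shorter than $p$, and with $h$ holes of length $p$. Let $c_j(G)$ be its number of cliques with $j$ vertices. Then
\[
\sum_{i=1}^n x^{r_i}-\sum_{j\ge0}c_{j+1}(G)(x-1)^j\equiv(-1)^{p-1}\frac{h}{(p-2)!}\,(x-1)^{p-1}\pmod{(x-1)^p}.
\]
\end{thm}

\begin{proof}
For any graph $H$, put $D_j(H)=\sum_r\binom rj-c_{j+1}(H)$, where $r$ runs over the complex roots of $P(H,q)$ with multiplicity. The coefficient of $(x-1)^j$ on the left side is $D_j(G)$. By Locality there is an invariant $\Delta_j$, vanishing on graphs with more than $j+1$ vertices, such that $D_j(H)=\sum_{S\ne\varnothing}\Delta_j(H[S])$ for all $H$.

If $H$ is chordal, counting each clique at its last vertex in an elimination order gives $c_{j+1}(H)=\sum_z\binom{\delta(z)}j$. Hence $D_j(H)=0$. By induction on the number of vertices, $\Delta_j$ vanishes on all chordal graphs.

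An induced subgraph of $G$ with at most $p$ vertices is either chordal or the cycle $C_p$. Therefore $D_j(G)=0$ for $j\le p-2$, and
\[
D_{p-1}(G)=h\,\Delta_{p-1}(C_p)=h\,D_{p-1}(C_p).
\]
The roots of $P(C_p,q)=(q-1)^p+(-1)^p(q-1)$ are 1 and the numbers $1+\omega$ with $\omega^{p-1}=(-1)^{p-1}$. As a polynomial in $\omega$, the quantity $\binom{1+\omega}{p-1}$ has constant term 0 and leading coefficient $1/(p-1)!$. The intermediate powers of $\omega$ sum to 0 over the $p-1$ values of $\omega$. Also $\binom1{p-1}=c_p(C_p)=0$. So $D_{p-1}(C_p)=(-1)^{p-1}/(p-2)!$.
\end{proof}

The left side of the congruence is a polynomial in $x-1$ with integer coefficients, and Theorem \ref{divis} follows. For the graph in Figure~\ref{fig} we have $D_3=7-9=-2$, in agreement with $h=4$.

When $h>0$, the left side has a zero of order exactly $p-1$ at $x=1$. List the exponents of its positive terms in $X$ and those of its negative terms in $Y$, repeating each according to its coefficient. Substituting $x=e^t$ shows that $X\eqm{p-1}Y$. Thus every graph as in Theorem \ref{main} carries a solution of the Prouhet--Tarry--Escott problem, though not necessarily an ideal one.

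\section{Existence of Integral-Root Graphs}

We begin with the holes and the chromatic polynomial of a staircase ring $G$. Let $G_0$ be $G$ without the edges from $v$ to $B^+$. Listing the vertices in the order $Q_0,\dots,Q_{k-1},B_1,\dots,B_L$ gives an elimination order of $G_0$, because the $d_t$ decrease. So $G_0$ is chordal, and so is its induced subgraph $G-v$.

\begin{lemma}\label{holes}
If $L\ge2$ and $m_1<n_1$, then $\calH(G)=\{k+1,k+2\}$.
\end{lemma}

\begin{proof}
Every hole passes through $v$. The two neighbors of $v$ on the hole are nonadjacent, so one lies in $Q_1$ and the other in $B^+$. The hole therefore meets every $Q_i$. For $i\ge1$ it meets $Q_i$ only once, since two vertices of $Q_i$ form a triangle with any vertex of $Q_{i-1}$. It meets the clique $B$ once or twice. So its length is $k+1$ or $k+2$.

Now take a path with one vertex from each of $Q_0,\dots,Q_{k-1}$, ending at the last vertex of $Q_{k-1}$. That vertex is adjacent to all of $B_1$ and to none of $B_2$. Closing the path through a vertex of $B_1\cap B^+$ gives a hole of length $k+1$. Closing it through a vertex of $B_1\setminus B^+$ and then a vertex of $B_2\cap B^+$ gives a hole of length $k+2$.
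\end{proof}

Put $m=m_1+\dots+m_L$ and
\begin{equation}\label{ab}
\alpha_t=d_t+n_1+\dots+n_{t-1},\qquad \beta_0=0,\qquad \beta_t=\alpha_t+n_t,
\end{equation}
and define rational functions
\begin{equation}\label{Eu}
E=\prod_{i=1}^{k-2}\frac{a_i}{a_i-q},\qquad u_t=\prod_{s=1}^t\frac{\beta_{s-1}-q}{\alpha_s-q},\qquad W=\sum_{t=1}^Lm_t(1-u_t).
\end{equation}
The point of the construction is that $E$ and the $u_t$ do not involve $m_1,\dots,m_L$.

\begin{lemma}\label{formula}
$\displaystyle P(G,q)=P(G_0,q)\cdot\frac{q-m}{q}\cdot\left(1-\frac{EW}{m-q}\right)$.
\end{lemma}

\begin{proof}
Let $q$ be a large integer, and choose a proper $q$-coloring of $G_0$ uniformly at random. This can be done by giving each vertex, in the elimination order, a uniformly random available color. In particular, the coloring is also uniform on each initial segment of the order.

Let $\pi(z)$ be the probability that $z$ has the same color as $v$, and put $f(z)=1-q\pi(z)$. The color of $v$ appears at most once in a clique. So for $z\ne v$, with sums taken over the earlier neighbors $z'$ of $z$,
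\[
\pi(z)=\frac{1-\sum\pi(z')}{q-\delta(z)},\qquad\text{and hence}\qquad f(z)=\frac{\sum f(z')}{\delta(z)-q}.
\]
The vertices of any one $Q_i$ or $B_t$ are interchangeable in the initial segment ending with that set. So $f$ is constant on the set and can be computed at its first vertex.

We have $f=1$ on $Q_1$, and passing from $Q_i$ to $Q_{i+1}$ multiplies $f$ by $a_i/(a_i-q)$. Thus $f=E$ on $Q_{k-1}$. Writing $f=Ew_t$ on $B_t$, we get
\[
(\alpha_t-q)w_t=d_t+\sum_{s<t}n_sw_s,\quad\text{that is,}\quad
(\alpha_t-q)(1-w_t)=-q+\sum_{s<t}n_s(1-w_s).
\]
It follows that $(\alpha_1-q)(1-w_1)=-q$ and $(\alpha_{t+1}-q)(1-w_{t+1})=(\beta_t-q)(1-w_t)$. Therefore $1-w_t=u_t$.

Finally, the coloring is proper for $G$ exactly when no vertex of the clique $B^+$ has the color of $v$. Hence
\[
\frac{P(G,q)}{P(G_0,q)}=1-\sum_{t=1}^Lm_t\,\frac{1-Ew_t}{q}=\frac{q-m+EW}{q}.\qedhere
\]
\end{proof}

\noindent\textit{Example.} The graph in Figure~\ref{fig} has $k=3$, $L=1$, $d_1=4$, and $a_1=m_1=n_1=1$. The last factor in Lemma~\ref{formula} is
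\[
1-\frac{4}{(1-q)^2(4-q)}=\frac{(0-q)(3-q)^2}{(1-q)^2(4-q)},
\]
and the triples $(0,3,3)$ and $(1,1,4)$ appear as its zeros and poles.

\medskip
In general we want that factor to equal $\prod(y_i-q)/\prod(x_i-q)$ for integer lists $X$ and $Y$. Everything is homogeneous, so rational lists will do. For prescribed $X$ and $Y$ the equations for the $m_t$ are linear, and the difficulty is to ensure that $0<m_t<n_t$. We will verify these inequalities at a real point built from the Chebyshev lists of Theorem~\ref{basic}, and then use the next lemma to move to a rational point.

\begin{lemma}\label{approx}
Let $k\ge3$. There is a list $\Theta$ of $2^{k-1}-1$ integers, each at least 4, with the following property. Let $\bar X$ and $\bar Y$ be the lists obtained by appending $\Theta$ to $(\bar x_1,\dots,\bar x_k)$ and to $(\bar y_1,\dots,\bar y_k)$. Then there are rational lists $X$ and $Y$, arbitrarily close to $\bar X$ and $\bar Y$, with $X\eqm{k}Y$ and $y_1=0$.
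\end{lemma}

\begin{proof}
Index $\Theta$ by the pairs $(j,i)$ with $1\le j\le k-1$ and $0\le i<2^{j-1}$, and let its $(j,i)$ entry be $4+i$. Choose rational numbers $x_1,\dots,x_k$ and $y_1=0,y_2,\dots,y_k$ close to the $\bar x_i$ and $\bar y_i$. By Chebyshev and Newton, the errors
\[
e_l=\sum_{i=1}^k(x_i^l-y_i^l)\qquad(1\le l\le k-1)
\]
tend to 0 as the approximation improves.

Let the $(j,i)$ entries of $X$ and $Y$ be $4+i+\varepsilon_ih_j$ and $4+i-\varepsilon_ih_j$, where the $h_j$ are still to be chosen. The entries with a given $j$ contribute $\Gamma_{j,l}(h_j)$ to the difference of the $l$th power sums, where
\[
\Gamma_{j,l}(h)=\sum_{0\le i<2^{j-1}}\varepsilon_i\left((4+i+h)^l-(4+i-h)^l\right).
\]
This is an integer polynomial in $h$ with no constant term. As a polynomial in $i$, the expression in the large parentheses has degree at most $l-1$, and its coefficient of $i^{l-1}$ is $2lh$. So Prouhet gives $\Gamma_{j,l}=0$ for $l<j$, and $\Gamma_{l,l}(h)=\lambda_lh$ for a nonzero integer $\lambda_l$. The condition $X\eqm{k}Y$ is therefore the triangular system
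\[
e_l+\sum_{j<l}\Gamma_{j,l}(h_j)+\lambda_lh_l=0\qquad(1\le l\le k-1).
\]
Its solution is rational and tends to 0 with the $e_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $k=p-1$ and $L=2^{k-1}$. We consider real lists $(X,Y)$ near the pair $(\bar X,\bar Y)$ of Lemma~\ref{approx}, with $X\eqm{k}Y$ and $y_1=0$. The pair $(\bar X,\bar Y)$ itself is included, and we call it the base point. The lists have length $k+L-1$.

\smallskip\noindent 1. \textit{The shape of the staircase.} Name the first $k$ entries of $X$
\[
a_1,\ \dots,\ a_{k-2},\ m,\ \alpha_L.
\]
Name the others $\alpha_1,\dots,\alpha_{L-1}$, in such a way that at the base point
\[
\alpha_1\ge\dots\ge\alpha_{L-1}\ge4.
\]
At the base point the first $k$ entries lie in $(0,2)$. Fix a rational $\eta>0$ such that $(L-1)\eta<\alpha_L$ there. Put $n_1=\dots=n_{L-1}=\eta$ and $n_L=2$, and define $d_t$ and $\beta_t$ by \eqref{ab}. At the base point, and hence near it,
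\begin{equation}\label{open}
a_i>0,\qquad d_1>\dots>d_L>0,\qquad \beta_s>\alpha_t\quad(1\le s<t\le L).
\end{equation}
Define $E$ and $u_t$ by \eqref{Eu}.

\smallskip\noindent 2. \textit{The linear system.} Let $\Pi=\prod_{t=1}^L(\alpha_t-q)$ and
\[
W^*=\frac{\prod(x_i-q)-\prod(y_i-q)}{a_1\cdots a_{k-2}\,\Pi},
\]
so that
\begin{equation}\label{target}
1-\frac{EW^*}{m-q}=\prod_i\frac{y_i-q}{x_i-q}.
\end{equation}
By Newton, the numerator of $W^*$ has degree at most $L-1$, so $W^*$ vanishes at infinity. Since $y_1=0$, we have $W^*(0)=m$. Thus $m-W^*=-qU/\Pi$ for a polynomial $U$ of degree less than $L$. Similarly $u_t=-qU_t/\Pi$, where
\[
U_t=\prod_{1\le s<t}(\beta_s-q)\prod_{t<s\le L}(\alpha_s-q).
\]

The $U_t$ are linearly independent. Indeed, suppose that a nontrivial relation has $U_t$ as its last term. Divide it by $\prod_{s>t}(\alpha_s-q)$ and put $q=\alpha_t$. Every earlier term vanishes, while the last does not, by \eqref{open}.

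So the $U_t$ form a basis of the polynomials of degree less than $L$, and there are unique numbers $m_1,\dots,m_L$ with
\begin{equation}\label{expand}
m-W^*=\sum_{t=1}^Lm_tu_t.
\end{equation}
By Cramer's rule they depend continuously on $(X,Y)$, and they are rational when $X$ and $Y$ are. Letting $q\to\infty$ in \eqref{expand} gives $\sum m_t=m$. Therefore $W^*=\sum m_t(1-u_t)$, which is the function $W$ of \eqref{Eu}.

\smallskip\noindent 3. \textit{The inequalities.} We now compute the $m_t$ at the base point, writing $\alpha=\alpha_L$. There the factors coming from $\Theta$ cancel in $W^*$, and Chebyshev gives $W^*=m\alpha/(\alpha-q)$. Put
\[
g_t=\frac{-q}{\alpha-q}\prod_{1\le s<t}\frac{\beta_s-q}{\alpha_s-q},
\]
so that $m-W^*=mg_1$ and $g_L=u_L$. For $t<L$ let $\gamma_t=\eta/(\beta_t-\alpha)$. Since $\beta_t-\alpha>\eta+2$, we have $0<\gamma_t<1$ and $\gamma_t<\eta/2$. The identity
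\[
\alpha_t-q=\gamma_t(\alpha-q)+(1-\gamma_t)(\beta_t-q)
\]
shows that $g_t=\gamma_tu_t+(1-\gamma_t)g_{t+1}$. Iterating, we find
\[
m_t=m\gamma_t\prod_{s<t}(1-\gamma_s)\quad(t<L),\qquad m_L=m\prod_{s<L}(1-\gamma_s).
\]
As $0<m<2$, this gives $0<m_t<n_t$ for all $t$. By continuity these inequalities hold near the base point as well.

\smallskip\noindent 4. \textit{Clearing denominators.} By Lemma~\ref{approx} we may take $X$ and $Y$ rational and so close to the base point that \eqref{open} and $0<m_t<n_t$ hold. Both sides of \eqref{target} are unchanged when $q$ and all the numbers $a_i,d_t,n_t,m_t,x_i,y_i$ are multiplied by the same positive constant. So we may assume that all these numbers are integers. They define a staircase ring $G$, and Lemma~\ref{formula} gives
\[
P(G,q)=P(G_0,q)\cdot\frac{q-m}{q}\cdot\prod_i\frac{q-y_i}{q-x_i}.
\]
Every root of $P(G,q)$ is thus $m$, one of the $y_i$, or a chromatic root of the chordal graph $G_0$. So $G$ is an integral-root graph. By Lemma~\ref{holes}, $\calH(G)=\{p,p+1\}$, and we have already seen that $G-v$ is chordal.
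\end{proof}

Theorem \ref{universal} needs a different construction, because the given graph cannot be rescaled. As in the treatment of bicliques in \cite{cameron}, we color a large clique first and count the extensions. The theorem follows from the next lemma by adding the vertices of the given graph one at a time.

\begin{lemma}\label{addvertex}
Let $H$ be an integral-root graph with $n\ge1$ vertices, and let $H^+$ be obtained from $H$ by adding a vertex $v$ with an arbitrary set $S$ of neighbors. Then $H^+$ is an induced subgraph of an integral-root graph.
\end{lemma}

\begin{proof}
Let $M$ be a large integer. Constants in the $O$-notation depend only on $H^+$. Add to $H^+$ a clique $K_0\cup K_1$ with $|K_0|=3M$ and $|K_1|=M$. Join $K_0$ to $v$, and join $K_1$ to $V(H)$. For $\kappa\in K_1$ and $0\le j\le3M$, a \textit{$j$-spoke at $\kappa$} is a new vertex whose neighbors are $v$, $\kappa$, and $j$ vertices of $K_0$. Our graph $G$ is obtained by adding some spokes, so it contains $H^+$ as an induced subgraph.

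Put $y=q-M$, and consider the monic integer polynomials of degree $n$
\[
P_1=P(H,y),\qquad P_0=P(H^+,y)/y.
\]
Color the clique first. Then $v$ takes either one of the $y-3M$ unused colors or the color of some $\kappa\in K_1$. In the first case $H$ can be colored in $P_0$ ways, and in the second in $P_1$ ways. A $j$-spoke at $\kappa$ has $q-j-1$ available colors if $v$ and $\kappa$ have the same color, and $q-j-2$ otherwise. Therefore
\begin{equation}\label{spokes}
P(G,q)=\Phi\,P_1\,\Psi,\qquad \Psi=(y-3M)\frac{P_0}{P_1}+\sum_{\kappa\in K_1}R_\kappa.
\end{equation}
Here $\Phi$ is $q(q-1)\cdots(q-4M+1)$ times a factor $q-j-2$ for each $j$-spoke, and $R_\kappa$ is the product of the ratios $(q-j-1)/(q-j-2)$ over the spokes at $\kappa$.

Call a function \textit{admissible} if it is a product, possibly empty, of fractions $(y-d)/(y-d')$ with integers $1-M\le d\le d'\le M$. Each such fraction is a telescoping product of spoke ratios. So the $R_\kappa$ may be any $M$ admissible functions. We will choose them so that all zeros of $\Psi$ are integers. We start with all $R_\kappa=1$ and alter only $O(1)$ of them.

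\smallskip\noindent 1. \textit{Removing the poles at the roots of $P_1$.} Let $\rho_1\ge\dots\ge\rho_n$ be the roots of $P_1$, which are integers in $[0,n-1]$. Put $N_j=\prod_{i>j}(y-\rho_i)$. Then $N_1,\dots,N_n$ is a $\mathbb Z$-basis of $\mathbb Z[y]/(P_1)$, and $N_{j-1}=(y-\rho_j)N_j$. Initially
\[
(y-M)P_1\Psi\equiv(y-M)(y-3M)P_0\pmod{P_1},
\]
and the coordinates of this polynomial in our basis are $O(M^2)$.

For $1\le j\le n$ and integers $e,e'$ with $|e|\le M-n$ and $0\le e'\le M-n$, the function
\[
R=\frac{y-\rho_j+e}{y-M}\cdot\frac{y-\rho_j+e'}{y-\rho_j}\cdot\prod_{i<j}\frac{y-\rho_j+1}{y-\rho_i}
\]
is admissible. Its residue at $y=M$ is $O(M)$, and
\begin{align*}
(y-M)P_1R&=(y-\rho_j+e)(y-\rho_j+e')(y-\rho_j+1)^{j-1}N_j\\
&\equiv ee'N_j+\sum_{1\le i<j}O(M^2)\,N_i\pmod{P_1},
\end{align*}
with integer coefficients. Any integer of size $O(M^2)$ is a sum of $O(1)$ such products $ee'$, as one sees by writing its absolute value in base $M-n$. So we can cancel the coordinates of $N_n,N_{n-1},\dots,N_1$ in turn, each time replacing $O(1)$ of the functions $R_\kappa=1$ by functions of this form. After that, $(y-M)\Psi$ is an integer polynomial.

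At infinity, $P_0/P_1=1-|S|/y+\cdots$ and each $R_\kappa$ tends to 1. Consequently
\[
\Psi=y-\Lambda+\frac{c}{y-M},\qquad \Lambda=2M+|S|,
\]
where $c$ is an integer. It is the sum of the residues of the $R_\kappa$ at $M$, so $c=O(M)$.

\smallskip\noindent 2. \textit{Splitting the remaining quadratic.} Choose a positive integer $b$, independent of $M$, such that $c\le b(\Lambda-M-b)$ for all large $M$. Replacing a function $R_\kappa=1$ by the admissible function $1+e/(y-M)$, where $0\le e\le M$, increases $c$ by $e$. So $O(1)$ further replacements make $c=b(\Lambda-M-b)$, and then
\[
\Psi=\frac{(y-M-b)(y-\Lambda+b)}{y-M}.
\]
For large $M$ there are enough vertices $\kappa$ for all these replacements. By \eqref{spokes}, all roots of $P(G,q)$ are integers.
\end{proof}

\section{Conclusion and Questions}

A disjoint union of integral-root graphs is an integral-root graph. So Theorem~\ref{main} realizes as $\calH(G)$ every finite set of integers, all at least 4, in which each element differs by 1 from another. The theorem also shows that the chromatic polynomial can fail to detect a global obstruction to chordality. A graph with integer chromatic roots has the same chromatic polynomial as some chordal graph, since its distinct roots are $0,1,\dots,\chi-1$, where $\chi$ is its chromatic number. Our graphs have this property and are chordal on every set of fewer than $p$ vertices, yet they are not chordal.

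The method has two limitations. It does not remove the holes of length $p+1$, which come from the vertices of $B\setminus B^+$ that make the problem linear. It also produces very large graphs, whose size we have not tried to estimate. We leave the following questions open.

\begin{itemize}
\item Is there, for every $p\ge4$, an integral-root graph with $\calH(G)=\{p\}$? An ideal solution of size $p-1$ would give one, so the first open case is $p=12$.
\item Is there an integral-root graph with shortest hole of length $p$ whose number of vertices is bounded by a polynomial in $p$?
\item Which multiples of $(p-2)!$ occur in Theorem~\ref{divis}?
\item Can Theorems \ref{main} and \ref{universal} be combined? That is, is every graph with no hole shorter than $p$ an induced subgraph of an integral-root graph with no hole shorter than $p$?
\end{itemize}

\end{document}
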